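\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ltk}{L^{\otimes k}}
\newcommand{\eltk}{\calE\otimes\ltk}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Direct Proof of the Spin$^c$ Dirac Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C15, 81S10}

\begin{abstract}
We give a short proof of the Borthwick--Uribe vanishing theorem for the
Spin$^c$ Dirac operator on high powers of a pre-quantum line bundle. It
consists of a commutator computation and one integration by parts, and uses
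neither the Lichnerowicz formula nor a lower bound for the metric Laplacian.
The proof shows that the higher-degree part of a harmonic spinor has relative
size $O(k^{-1/2})$. We prove that this is optimal unless the almost complex
structure is integrable, in which case the rate is $O(k^{-1})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Geometric quantization attaches to a compact K\"ahler manifold, with
pre-quantum line bundle $L$, the spaces of holomorphic sections of the powers
$\ltk$. By Kodaira's theorem the higher cohomology vanishes for large $k$, so
these spaces are then the kernels of $\dbar+\dbar^*$. On a compact symplectic
manifold $(X,\omega)$ with a compatible almost complex structure $J$,
holomorphic sections need not exist, but the Spin$^c$ Dirac operator $D$ on
$\ltk$-valued $(0,*)$-forms is still available. Borthwick and Uribe \cite{BU}
showed that Kodaira's theorem survives in this setting: the restriction $D^-$
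of $D$ to odd forms satisfies
\[
\ker D^-=0\qquad\text{for all large }k.
\]
They deduced this from the fact that, for $\phi\in\ker D$, the part $\psi$ of
positive degree is small compared with the part $\phi_0$ of degree zero.

\medskip
The proofs known to us have two stages. First, the Lichnerowicz formula writes
$D^2$ as the Laplacian $\Delta_k$ of the Clifford connection, plus a term equal
to $k(2q-n)$ in degree $q$, plus a bounded term; here $2n=\dim X$. Second, the
negative contribution $-nk$ is cancelled by a ``drift'' theorem,
$\Delta_k\ge nk-C$. In \cite{BU}, and in Braverman's generalization \cite{Br},
the drift comes from Melin's inequality on a principal bundle, following
Guillemin and Uribe \cite{GU}. The simplest earlier proof we know, and the
closest to ours, is that of Ma and Marinescu \cite{MM1}. They obtain the drift
from a second use of the Lichnerowicz formula, for the Dirac operator twisted
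by another copy of the bundle of $(0,*)$-forms, together with the local
expression of the Clifford connection.

The proof in Section 2 needs neither stage, because the term $-nk$ never
appears. We square $D$, keeping the $(0,1)$ derivatives on the right. This
produces two nonnegative terms and a first-order error. There is no need to
compute the error: in the quadratic form of \emph{any} first-order operator, an
integration by parts turns the $(1,0)$ derivatives into $(0,1)$ derivatives,
and one of the nonnegative terms controls these. The Levi-Civita and Clifford
connections therefore play no part, and no auxiliary Dirac operator is
introduced.

Both ingredients come from complex analysis. The algebra is that of the
Bochner--Kodaira formula on a K\"ahler manifold (see \cite[\S3.6]{BGV} or
\cite{A}), and the integration by parts is a familiar step in H\"ormander's
$L^2$ estimates for $\dbar$ \cite[\S5.2]{H}. In the holomorphic case the
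resulting spectral gap is due to Bismut and Vasserot \cite{BV}. Our
observation is that these two devices suffice, with no integrability and with
no knowledge of the zeroth-order part of $D$.

\medskip
The rate of concentration needs a comment. Theorem 2.3 of the 1996 text of
\cite{BU} states that $\norm\psi<Ck^{-1}\norm{\phi_0}$. In \cite[\S3]{MM1}
that theorem is quoted, and reproved, with $k^{-1/2}$, which is also the rate
obtained in Section 2. (There is an erratum \cite{BU2}, which we have not been
able to consult.) Nothing has been lost. We show in Section 3 that the bound
with $k^{-1}$ is true when $J$ is integrable and is \emph{false} for every
other $J$, the rate $k^{-1/2}$ being then exact. For the standard connection on
the canonical bundle, this exactness can also be read off from the Bergman
kernel coefficient computed in \cite[Theorem 2.1]{MM2}; our argument uses a
single Gaussian section. In Section 4 we recover the comparison between the
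Spin$^c$ and almost K\"ahler quantizations, with the corresponding exponent.
The proof of the vanishing theorem is independent of these two sections.

\section{The Vanishing Theorem}

\subsection{First-order errors}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, with a
compatible almost complex structure $J$ and the metric $\omega(\cdot,J\cdot)$.
Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature
$-i\omega$. Write $\calE^q$ for the bundle of $(0,q)$-forms, $\calE$ for the
sum of these bundles, and $N$ for multiplication by $q$ on $\calE^q$.

Choose any Hermitian connection on $\calE^1$. It induces a degree-preserving
connection $\nabla$ on $\eltk$. Let $\nabla''u$ be the restriction of
$\nabla u$ to vectors of type $(0,1)$. Throughout, $k$ is a positive integer,
$\norm\cdot$ and $\ip\cdot\cdot$ refer to $L^2$, adjoints are formal, and
constants are positive and independent of $k$.

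\begin{definition}
A \emph{coefficient} is a smooth endomorphism $A$ of $\calE$, independent of
$k$, acting on $\eltk$ as $A\otimes I$. A differential operator on $\eltk$,
given for every $k$, is \emph{tame} if it is locally a finite sum of terms $A$
and $A\nabla_V$, with each $A$ a coefficient and each $V$ a complex vector
field independent of $k$. We write $P\equiv P'$ if $P-P'$ is tame.
\end{definition}

By the Leibniz rule $[\nabla_V,A]$ is a coefficient. The divergence theorem and
the definition of curvature give
\begin{equation}\label{rules}
\nabla_V^*=-\nabla_{\bar V}-\dv\bar V,\qquad
[\nabla_V,\nabla_W]\equiv-ik\,\omega(V,W).
\end{equation}
In particular, tameness is preserved by taking adjoints and by composing with
coefficients on either side.

\begin{lemma}\label{absorb}
If $P$ is tame, there is a constant $C$ such that, for all $k$ and all
$u\in C^\infty(X,\eltk)$,
\[
|\ip{Pu}{u}|\le\norm{\nabla''u}^2+C\norm u^2 .
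\]
\end{lemma}

\begin{proof}
Using a partition of unity, write $P$ as a finite sum of terms $A$,
$A\nabla_{\bar Z}$ and $A\nabla_Z$, with $Z$ of type $(1,0)$. A term of the
first two kinds contributes at most $C'\norm u(\norm{\nabla''u}+\norm u)$. So
does a term of the third kind, since
\[
\ip{A\nabla_Zu}{u}=-\ip{u}{(\nabla_{\bar Z}+\dv\bar Z)(A^*u)}.
\]
Add these bounds and apply $xy\le x^2+y^2/4$ with $x=\norm{\nabla''u}$.
\end{proof}

\subsection{The square of the Dirac operator}

Let $Z_1,\dots,Z_n$ be a local unitary frame of $T^{1,0}X$ with dual frame
$\theta^j$, so that $\omega=i\sum\theta^j\wedge\bar\theta^j$. Let $e_j$ be
exterior multiplication by $\bar\theta^j$, and put $a_j=\nabla_{\bar Z_j}$.
Then $N=\sum e_je_j^*$ and $(\nabla'')^*\nabla''=\sum a_j^*a_j$. Exterior
algebra and (\ref{rules}) give
\begin{equation}\label{ccr}
\begin{aligned}
e_je_l+e_le_j&=0, &\qquad e_je_l^*+e_l^*e_j&=\delta_{jl},\\
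[a_j,a_l]&\equiv0, & [a_j,a_l^*]&\equiv k\,\delta_{jl}.
\end{aligned}
\end{equation}

The Spin$^c$ Dirac operator is a covariant derivative on $\eltk$ followed by
Clifford multiplication, in which $\bar\theta^j$ acts as $\sqrt2\,e_j$ and
$\theta^j$ as $-\sqrt2\,e_j^*$. (The convention of \cite{BU}, \cite{D} differs
by a rescaling of each $\calE^q$, which affects only constants.) The
connection on $\calE$ in this definition depends on a choice of Hermitian
connection on the dual of the canonical bundle, but not on $k$. Two connections
on $\calE$ differ by a tensor, so locally
\begin{equation}\label{dirac}
D=\sqrt2\,(Q+Q^*)+\text{a coefficient},\qquad Q=\sum_j e_ja_j .
\end{equation}
The operator $D$ is formally self-adjoint, elliptic, and exchanges even and odd
forms. Nothing else about it is used in this section.

\begin{theorem}\label{main}
We have $D^2\equiv2(\nabla'')^*\nabla''+2kN$. There is a constant $C_0$ such
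that, for all $k$ and all $u\in C^\infty(X,\eltk)$,
\begin{equation}\label{est}
\norm{\nabla''u}^2+2k\ip{Nu}{u}\le\norm{Du}^2+C_0\norm u^2 .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{dirac}), $D^2\equiv2(Q+Q^*)^2$. In expanding the square we may move
the $e$'s to the left of the $a$'s, at the cost of tame terms. By (\ref{ccr}),
$Q^2\equiv\sum_{j<l}e_je_l[a_j,a_l]\equiv0$, hence also $(Q^*)^2\equiv0$, and
\[
QQ^*+Q^*Q\equiv\sum_{j,l}\Big((e_je_l^*+e_l^*e_j)\,a_l^*a_j
+e_je_l^*\,[a_j,a_l^*]\Big)\equiv\sum_j a_j^*a_j+kN .
\]
This is the first assertion. It gives
$\norm{Du}^2=2\norm{\nabla''u}^2+2k\ip{Nu}{u}+\ip{Pu}{u}$ with $P$ tame, and
Lemma \ref{absorb} yields (\ref{est}).
\end{proof}

From now on $\phi=\phi_0+\psi$ denotes the splitting of a section into its
parts of degree zero and of positive degree.

\begin{corollary}\label{vanish}
Let $k>C_0$. Then
\[
D\phi=0\quad\Longrightarrow\quad
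\norm\psi\le(C_0/k)^{1/2}\,\norm{\phi_0},
\]
and $\ker D^-=0$. Moreover, every nonzero eigenvalue of $D^2$ is at least
$2k-C_0$.
\end{corollary}

\begin{proof}
If $D\phi=0$, then (\ref{est}) gives
$2k\norm\psi^2\le C_0(\norm{\phi_0}^2+\norm\psi^2)$, and so
$k\norm\psi^2\le C_0\norm{\phi_0}^2$. If $\phi$ is also odd, then $\phi_0=0$,
and hence $\phi=0$.

For the last claim we argue as in \cite{MM1}. On an eigenspace of $D^2$ with
nonzero eigenvalue, $D$ exchanges the even and odd parts bijectively. The
eigenspace therefore contains an odd section $u\ne0$, and we apply (\ref{est})
to $u$.
\end{proof}

This completes the proof of the vanishing theorem.

\medskip
\noindent
{\em Remark.} The same proof works if $\calE$ is tensored with a fixed
Hermitian bundle, the metric is any $J$-invariant one, and the curvature $R$ of
$L$ is of type $(1,1)$ with $R(Z,\bar Z)\ge\lambda|Z|^2$ on $T^{1,0}X$, where
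$\lambda>0$. The last relation in (\ref{ccr}) becomes
$[a_j,a_l^*]\equiv kR(Z_l,\bar Z_j)$. So $N$ is replaced by
$\sum R(Z_l,\bar Z_j)e_je_l^*$, which is at least $\lambda N$, as one sees by
diagonalizing $R$ at a point. This gives the vanishing and the gap
$2k\lambda-C$ of \cite[Theorem 1.1]{MM1} in their full generality.

\section{The Rate of Concentration}

\subsection{Mixing of degrees}

Let $M$ be the block of $D^2$ that maps degree zero to positive degree. By
Theorem \ref{main}, $M$ is tame. The argument for the rate $k^{-1}$ in
\cite{BU} treats $M$ as an operator of order zero. In general it has order one,
because the Clifford connection does not preserve degree.

\begin{lemma}\label{mix}
On the domain of the frame $Z_j$ there are sections $b_j$ of $\calE$,
independent of $k$, such that for sections $s$ of $\ltk$
\[
Ms=\sum_j b_j\otimes\nabla_{Z_j}s+O(|\nabla''s|+|s|)
\]
pointwise, uniformly in $k$ and on compact sets. The $b_j$ all vanish
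identically if and only if $J$ is integrable on this domain.
\end{lemma}

\begin{proof}
On $(0,q)$-forms, let $\dbar$ be the $(0,q+1)$ part of the covariant exterior
derivative $d^\nabla$. It differs from $Q$ by a coefficient, so
$D=\sqrt2(\dbar+\dbar^*)+A$ for an odd coefficient $A$. Hence
\[
D^2s=2\dbar^*\dbar s+2\dbar^2s+\sqrt2\,\dbar^*(As)+O(|\nabla''s|+|s|).
\]
The first term has degree zero. For the second, put
$\nu_j=(d\theta^j)^{0,2}$ and apply $d^\nabla$ to
$\nabla s=\dbar s+\sum\theta^j\otimes\nabla_{Z_j}s$. Since the curvature has no
$(0,2)$ part, we get $\dbar^2s=-\sum\nu_j\otimes\nabla_{Z_j}s$. For the third,
$\dbar^*(As)=-\sum e_j^*A(1)\otimes\nabla_{Z_j}s+O(|s|)$. If $\alpha$ denotes
the part of the odd form $A(1)$ of degree at least three, the formula follows
with
\[
b_j=-2\nu_j-\sqrt2\,e_j^*\alpha .
\]

Integrability means that all $\nu_j$ vanish. In that case the metric is
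K\"ahler and the connection defining $D$ preserves degree. (Changing the
connection on the canonical bundle only adds a scalar one-form to it.) Thus
$\alpha=0$ and all $b_j$ vanish. Conversely, the $(0,3)$ part of $d\omega=0$
reads $\sum e_j\nu_j=0$, so $\sum e_jb_j=-\sqrt2\,N\alpha$. If all $b_j$
vanish, then $\alpha=0$, and therefore all $\nu_j$ vanish.
\end{proof}

\subsection{The exact exponent}

\begin{theorem}\label{rate}
There are constants $C,c,K$ such that, for $k>K$:
\begin{enumerate}
\item If $J$ is integrable, every $\phi\in\ker D$ satisfies
$\norm\psi\le Ck^{-1}\norm{\phi_0}$.
\smallskip
\item If $J$ is not integrable, some nonzero $\phi\in\ker D$ satisfies
$\norm\psi\ge ck^{-1/2}\norm\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{mix}, (\ref{est}) and Corollary \ref{vanish},
\[
\norm{M\phi_0}\le C'(\norm{\nabla''\phi}+\norm\phi)\le C\norm{\phi_0}.
\]
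Since $D\psi=-D\phi_0$, the estimate (\ref{est}) applied to $\psi$ gives
\[
k\norm\psi^2\le\norm{D\psi}^2=-\ip{M\phi_0}{\psi}
\le C\norm{\phi_0}\,\norm\psi .
\]

(2) We use a Gaussian section of the kind employed by Donaldson \cite{Do}.
Choose a point $x_0$ at which some $b_j$ is nonzero. By Darboux's theorem there
are complex-valued coordinates $z_j$ on a ball centered at $x_0$ such that
$\omega=i\sum dz_j\wedge d\bar z_j$ and $dz_j=\theta^j+O(|z|)$. Trivialize
$\calE$ by the products of the $\bar\theta^j$, and $L$ by a unitary frame with
connection form $\frac12\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$. With $\chi$ a
fixed radial cutoff equal to $1$ near $0$, put
\[
g=k^{n/2}e^{-k|z|^2/2},\qquad s=\chi g\in C^\infty(X,\ltk),\qquad v=Ms .
\]
Then $\norm s$ tends to a positive limit, and $|z|^rg$ has norm $O(k^{-r/2})$
on the ball.

In these trivializations $\nabla_V=V+kf_V+A_V$, where $f_V$ and $A_V$ are
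independent of $k$ and $f_V(0)=0$. By induction, a product of $m$ tame
operators takes $s$ to a finite sum of terms $k^pfg$, where $f$ is smooth,
compactly supported, independent of $k$, and vanishes at $0$ to order at least
$2p-m$. Such a term has norm $O(k^{m/2})$. As $M$, $M^*$ and $D$ are tame,
\begin{equation}\label{upper}
\norm{M^*v}=O(k),\qquad\norm{D^2v}=O(k^{3/2}).
\end{equation}

Next, $\nabla g=-kg\sum\bar z_j\,dz_j$, and therefore
\[
\norm{\nabla''s}=O(1),\qquad\norm{\nabla_{Z_j}s+k\bar z_js}=O(1).
\]
By Lemma \ref{mix}, $v$ differs from $-k\sum\bar z_js\,b_j(x_0)$ by a section
of norm $O(1)$. The functions $\bar z_js$ are mutually orthogonal, with norms
comparable to $k^{-1/2}$. Hence $\norm v^2\ge c'k$ for large $k$.

Let $\phi$ be the orthogonal projection of $s$ onto $\ker D$. Since
$Ds=\sqrt2\,\dbar s+As$ has norm $O(1)$, the gap in Corollary \ref{vanish}
gives $\norm{\phi_0-s}\le\norm{\phi-s}=O(k^{-1/2})$. As $v$ has positive
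degree,
\[
0=\ip{\phi}{D^2v}=\norm v^2+\ip{\phi_0-s}{M^*v}+\ip{\psi}{D^2v}.
\]
By (\ref{upper}), $c'k\le C'k^{1/2}+C'k^{3/2}\norm\psi$. Since $\norm\phi$
tends to a positive limit, this proves (2).
\end{proof}

\section{Comparison with Almost K\"ahler Quantization}

Put $d_k=\dim\ker D$. For large $k$, Corollary \ref{vanish} shows that $d_k$ is
the index of $D$ from even to odd forms, that is, the Riemann--Roch number of
$\ltk$. The almost K\"ahler quantization of \cite{BU} is the span $\calH_k$ of
the first $d_k$ eigensections of $\nabla^*\nabla-nk$ on $\ltk$. Let $\Pi_k$ and
$\Theta_k$ be the orthogonal projections of $L^2(X,\eltk)$ onto $\calH_k$ and
$\ker D$.

The first part of the next theorem is known (\cite{GU}, \cite{BU},
\cite[Corollary 1.2]{MM1}). The second is Theorem 4.2 of \cite{BU}, with the
rate $k^{-1}$ of the 1996 text corrected.

\begin{theorem}
There is a constant $C$ such that, for large $k$:
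\begin{enumerate}
\item The first $d_k$ eigenvalues of $\nabla^*\nabla-nk$ on $\ltk$ lie in
$[-C,C]$, and the others are at least $k-C$.
\smallskip
\item $\norm{\Pi_k-\Theta_k}\le Ck^{-1/2}$. If $J$ is not integrable, this
rate is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H=\nabla^*\nabla-nk+2kN$, acting on $\eltk$. By (\ref{ccr}),
\[
\nabla^*\nabla\equiv\sum_j(a_j^*a_j+a_ja_j^*)\equiv2(\nabla'')^*\nabla''+nk,
\]
so $H\equiv D^2$. Thus (\ref{est}) also holds with $\ip{Hu}{u}$ in place of
$\norm{Du}^2$ and another constant. Apply Lemma \ref{absorb} to $H-D^2$, and
bound $\norm{\nabla''u}^2$ by each of these two estimates in turn. This gives
the inequalities of quadratic forms
\begin{equation}\label{comp}
H\le2D^2+C_1,\qquad D^2\le2H+C_1 .
\end{equation}
By the minimax principle and Corollary \ref{vanish}, the first $d_k$
eigenvalues of $H$ lie in $[-C_1,C_1]$, and the others are at least $k-C_2$.
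Now $H$ preserves degree and is at least $2k-C_3$ in positive degree. For large
$k$ its first $d_k$ eigensections therefore have degree zero and span
$\calH_k$. This proves (1).

For unit vectors $\phi\in\ker D$ and $s\in\calH_k$, (\ref{comp}) gives
\begin{gather*}
(k-C_2)\norm{(1-\Pi_k)\phi}^2-C_1\le\ip{H\phi}{\phi}\le C_1,\\
(2k-C_0)\norm{(1-\Theta_k)s}^2\le\norm{Ds}^2\le3C_1 .
\end{gather*}
So both terms of
$\Pi_k-\Theta_k=((1-\Theta_k)\Pi_k)^*-(1-\Pi_k)\Theta_k$ have norm
$O(k^{-1/2})$. Finally, for $\phi\in\ker D$ the positive-degree part of
$(\Theta_k-\Pi_k)\phi$ is $\psi$, so Theorem \ref{rate}(2) gives the lower
bound.
\end{proof}

\section{Concluding Remarks}

The coefficient in (\ref{dirac}) was never identified in Section 2. With $D^*D$
in place of $D^2$, the proof of (\ref{est}) applies to every operator of that
form. Thus the vanishing theorem holds for $\dbar+\dbar^*$, and for any
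perturbation of $D$ by a coefficient, self-adjoint or not.

\medskip
Although we had no need of the drift theorem \cite[Theorem 2.1]{BU}, the same
integration by parts proves it, including the degenerate case. Take any
Riemannian metric and any Hermitian bundle $\calE$ with Hermitian connection,
and suppose only that $\omega$ has constant rank. The Hermitian form
$-i\omega(V,\bar W)$ splits $TX\otimes\bbC$ orthogonally into smooth positive,
negative and null subbundles $F$, $\bar F$ and $F_0$. Let $\tau$ be its trace
on $F$, let $Z_j$ be a local unitary frame of $F$, and let $\nabla''$ now
denote differentiation along $\bar F\oplus F_0$. Lemma \ref{absorb} holds with
the same proof, and by (\ref{rules})
\[
\nabla^*\nabla\equiv(\nabla'')^*\nabla''+\sum_j a_ja_j^*
\equiv(\nabla'')^*\nabla''+\sum_j a_j^*a_j+k\tau .
\]
The operator $\sum a_j^*a_j$ is globally defined and nonnegative, so
$\nabla^*\nabla\ge k\tau-C$.

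\end{document}
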